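\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Flf}{L\mathbf{KFr}_{\mathit{lf}}}
\newcommand{\Ffin}{L\mathbf{KFr}_{\mathit{fin}}}
\newcommand{\Afin}{L\mathbf{MA}_{\mathit{fin}}}
\newcommand{\Apro}{\text{Pro-}L\mathbf{MA}_{\mathit{fin}}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\dep}{d}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ext}{e}

\title{Coregularity and coexactness for profinite interior algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Berardinis determined the normal extensions $L$ of \textsf{S4} with the finite model property for which the opposite of the category of profinite $L$-algebras is regular, and the five for which it is Barr exact. We prove both classifications directly on finite preorders. We do not use Maksimova's amalgamation theorems, on which the original argument rests, and our classification of exactness does not depend on that of regularity.
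\end{abstract}

\section{Introduction}

Let $L$ be a normal modal logic with the finite model property. De Berardinis and Ghilardi showed that the category $\Apro$ of profinite $L$-algebras is monadic over sets and dual to the category $\Flf$ of locally finite Kripke frames for $L$ \cite{dBG24}. They then gave it an infinitary proof theory, in which interpolation and definability properties correspond to regularity and exactness properties of $\Flf$ \cite{dBG25}.

For $L\supseteq\textsf{S4}$, De Berardinis \cite{dB} decided when $\Flf$ is regular and when it is Barr exact. His proof of the first classification imports two theorems of Maksimova: the list of amalgamable varieties of Heyting algebras \cite{M77}, and amalgamation for the relevant varieties of interior algebras of depth at most two \cite{M80}. His proof of the second starts from the first, removes logics by means of equivalence relations built from ``pair selections'', and treats the remaining ones through an adjunction between presheaves and frames.

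We give a shorter proof of both results (Theorems~\ref{thm:regular} and~\ref{thm:exact}) which imports no amalgamation theorem. There are three simplifications.
\begin{enumerate}
\item The list of classes of posets is derived in about a page from a gluing lemma. Deleting the top point of a frame reduces the confluent case to the unrestricted one.
\item One subset of the set-theoretic pullback provides the amalgams for all the logics except \textsf{Grz.3}, whose case is immediate.
\item One equivalence relation, attached to a partial endomorphism of a frame, excludes all five frames that obstruct exactness.
\end{enumerate}
Besides textbook facts, we quote only the duality of \cite{dBG24} and the bridge theorem of \cite{dBG25}. The latter serves, as it does in \cite{dB}, only to add interpolation to the list of equivalent conditions.

Several ingredients come from earlier work. Forcing frames into a class by amalgamating smaller ones is the method of Maksimova \cite{M77,M79} and of Ghilardi and Zawadowski \cite{GZ}, and our division into cases is hers. The gluing lemma is an instance of the ``thin pairs'' argument which \cite{dB} takes from \cite[Chapter~6]{GZ}. Subsection~\ref{sec:AP} and Lemmas~\ref{lem:grow}(b), \ref{lem:subst} and~\ref{lem:diamond} condense arguments of \cite{dB}. Our amalgam modifies the one built there for logics of unbounded depth. The five obstructions and the four monoids also come from \cite{dB}. All of these are proved here in full. Among related results, Santschi and Vooijs \cite{SV} settled the last cases of Maksimova's classification for whole varieties of interior algebras. Non-effective equivalence relations were found for finitely presented Heyting algebras in \cite{GZ95} and for profinite ones in \cite{Ye}; see also \cite{AdB}.

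Section~\ref{sec:pre} fixes notation. Section~\ref{sec:reg} classifies regularity. Section~\ref{sec:exact} shows that at most five logics give an exact category, and Section~\ref{sec:actions} shows that all five give toposes.

\section{Profinite interior algebras}\label{sec:pre}

From now on, $L$ is a normal extension of \textsf{S4} with the finite model property. A \emph{frame} is a preorder $W$ in which every set $w^*=\{w'\mid w\le w'\}$ is finite; we say that $w$ \emph{sees} the points of $w^*$. A frame is \emph{rooted} if it has the form $w^*$. A function $f$ between frames is a \emph{p-morphism} if $f(w^*)=f(w)^*$ for all $w$. An \emph{image} of $W$ is the codomain of a surjective p-morphism from $W$. Bijective p-morphisms are isomorphisms.

The frames validating $L$, with p-morphisms, form the category $\Flf$, and the finite ones form $\Ffin$. We write $\Afin$ for the category of finite $L$-algebras.

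\begin{theorem}[\cite{dBG24}]\label{thm:dual}
The duality between $\Afin$ and $\Ffin$ extends to a duality between $\Apro$ and $\Flf$. The category $\Flf$ has all limits.
\end{theorem}

Validity is preserved by upsets, images and disjoint unions \cite{CZ}. So a frame validates $L$ if and only if all its rooted upsets do, and $L$ is determined by its rooted frames. We call a class of finite frames \emph{closed} if it is closed under upsets, images and finite (possibly empty) disjoint unions. A closed class is also determined by its rooted members.

A \emph{cluster} is a class of the equivalence relation $w^*=w'^*$. It is \emph{external} if it is an upset, and \emph{internal} otherwise. A p-morphism sends clusters into clusters, and external clusters onto external clusters. The clusters of $W$ form a poset $\Pos W$. We use the following invariants, each a supremum over $w\in W$, with $\sup\emptyset=0$:
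\begin{itemize}
\item $\dep(W)$, of the number of clusters in a chain of clusters of $w^*$;
\item $\wt(W)$, of the size of an antichain in $w^*$;
\item $\ext(W)$, of the number of external clusters in $w^*$;
\item $\delta^e(W)$ and $\delta^i(W)$, of the size of an external, respectively internal, cluster in $w^*$.
\end{itemize}

We write $[n]$ for the chain $\{1,\dots,n\}$ with $1$ on top, and $C_n$ for the cluster with $n$ points. The frames $X^+$ and $X^-$ are obtained from $X$ by adding a new point below, respectively above, all of $X$. The disjoint union of $k$ points is $k[1]$, and $F_k=(k[1])^+$ is the \emph{fork} with $k$ \emph{leaves}.

A nonempty set $S\subseteq W$ is \emph{collapsible} if $s^*\setminus S$ is the same for all $s\in S$. Identifying the points of $S$ then gives a p-morphism $q$ onto a frame $W/S$, ordered by $q(w)^*=q(w^*)$. Nonempty upsets and nonempty subsets of clusters are collapsible. So is a pair $\{x,y\}$ with $x^*=\{x\}\cup y^*$.

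\begin{lemma}\label{lem:basic}
Let $\K$ be closed, $W\in\K$ and $n\ge1$. Then $\Pos W\in\K$, and:
\begin{enumerate}
\item[(a)] if $\dep(W)\ge n$, then $[n]\in\K$;
\item[(b)] if $\ext(W)\ge2$, then $F_2\in\K$;
\item[(c)] if $\delta^e(W)\ge n$, then $C_n\in\K$; if $\delta^i(W)\ge n$, then $C_n^-\in\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Collapsing all clusters gives $\Pos W$. For (a), the map $w\mapsto\dep(w^*)$ is a p-morphism onto $[\dep(W)]$, of which $[n]$ is an upset. For (b), let $w$ be maximal among the points seeing two external clusters, and let $C$ be one of these. Each point strictly above $w$ sees just one external cluster. Send the cluster of $w$ to the root of $F_2$, the other points of $w^*$ that see $C$ to one leaf, and the rest of $w^*$ to the other leaf. For (c), take the upset generated by a large enough cluster, collapse what lies strictly above the cluster, if anything, and shrink the cluster to $n$ points.
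\end{proof}

\section{Coregularity}\label{sec:reg}

\subsection{Coregularity and amalgamation}\label{sec:AP}

A category is \emph{regular} if it has finite limits and (extremal epi, mono)-factorizations, and its extremal epimorphisms are stable under pullback. It has the \emph{amalgamation property} (AP) if every two monomorphisms with a common domain can be completed to a commutative square of monomorphisms.

\begin{lemma}\label{lem:mono}
The epimorphisms of $\Flf$ and of $\Ffin$ are the surjections. In $\Flf$ the monomorphisms are the injections, and the extremal epimorphisms are the surjections.
\end{lemma}

\begin{proof}
Suppose $f\colon W\to V$ is not surjective. Gluing two copies of $V$ along the upset $f(W)$ gives an image of $V\sqcup V$. The two maps from $V$ into it differ, but agree on $f(W)$.

Suppose $f$ is not injective, and choose $a\ne b$ with $f(a)=f(b)$ and $|a^*\cup b^*|$ least. It suffices to find a p-morphism $t\colon a^*\to W$ with $ft=f|_{a^*}$ and $t(a)=b$. If $a$ and $b$ share a cluster, take their transposition. Otherwise we may assume $a\notin b^*$. By minimality, $f$ restricts to an isomorphism $b^*\to f(b)^*=f(a)^*$, and we compose its inverse with $f|_{a^*}$.

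The last claim follows, since every p-morphism is a surjection followed by the inclusion of an upset.
\end{proof}

A \emph{coamalgam} of two surjective p-morphisms $f\colon W\to V$ and $g\colon U\to V$ is a frame $A$ with surjective p-morphisms $h\colon A\to W$ and $h'\colon A\to U$ such that $fh=gh'$. By Theorem~\ref{thm:dual} and Lemma~\ref{lem:mono}, the (AP) for $\Apro$ says that coamalgams exist in $\Flf$. The (AP) for $\Afin$ says that they exist in $\Ffin$.

\begin{proposition}\label{prop:local}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\Flf$ is regular;
\item[(b)] $\Apro$ has the \textup{(AP)};
\item[(c)] $\Afin$ has the \textup{(AP)};
\item[(d)] for all surjections $f\colon W\to V$ and $g\colon U\to V$ between rooted frames of $\Ffin$, there are $h\colon A\to W$ and $h'\colon A\to U$ in $\Ffin$ with $fh=gh'$ and $h$ surjective.
\end{enumerate}
\end{proposition}

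\begin{proof}
By Theorem~\ref{thm:dual} and Lemma~\ref{lem:mono}, (a) says that surjections are stable under pullback, and this implies (b). Each of (b) and (c) implies (d): restrict a coamalgam to $a^*$, where $a$ lies over a root of $W$.

Assume (d). Let $f\colon W\to V$ be any morphism of $\Flf$, and let $g\colon U\to V$ be a surjective one. Given $w\in W$, choose $u$ with $g(u)=f(w)$ and apply (d) to $w^*\to f(w)^*\leftarrow u^*$. This gives a cone over $f$ and $g$ with finite vertex $A_w$, whose image in $W$ contains $w$. The cone factors through the pullback, so the pullback of $g$ along $f$ is surjective, and (a) holds. If $W$ and $U$ are finite and $f$ is surjective as well, we have similar cones $A_u$ for $u\in U$. The disjoint union of all the $A_w$ and $A_u$ is a finite coamalgam, and (c) holds.
\end{proof}

\subsection{Necessary conditions}

Call a closed class \emph{amalgamable} if any two surjective p-morphisms in it with a common codomain have a coamalgam in it. Throughout this subsection, $\K$ is an amalgamable class.

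\begin{lemma}[Gluing]\label{lem:glue}
Let $S$ and $T$ be disjoint collapsible subsets of a finite frame $R$. If $R/S$ and $R/T$ are in $\K$, then so is $R$.
\end{lemma}

\begin{proof}
Let $q_1\colon R\to R/S$ and $q_2\colon R\to R/T$ be the quotient maps, and let $V$ be the result of collapsing both sets. As a set, $R$ is the pullback of $R/S\to V\leftarrow R/T$. So a coamalgam $A\in\K$ of these two maps yields a function $\varphi\colon A\to R$ such that $q_1\varphi$ and $q_2\varphi$ are surjective p-morphisms. Any $r\in R$ is alone in its $q_i$-fibre for some $i$. For this $i$ and any $a\in A$,
\[
r\in\varphi(a^*)\iff q_i(r)\in q_i\varphi(a^*)=q_i(\varphi(a)^*)\iff r\in\varphi(a)^*.
\]
Likewise $r\in\varphi(A)$, because $q_i(r)\in q_i\varphi(A)$. Hence $R$ is an image of $A$.
\end{proof}

\begin{lemma}\label{lem:grow}
\textup{(a)} If $[3]\in\K$, then $X^+\in\K$ for every rooted poset $X\in\K$. In particular, $\K$ contains all finite chains.

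\textup{(b)} If $\K$ contains the third term of one of the sequences $(C_n)$, $(C_n^-)$, $(F_n)$, then it contains the whole sequence.
\end{lemma}

\begin{proof}
(a) Write $X=Y^+$. If $Y$ is empty, then $X^+=[2]\in\K$. Otherwise, in $X^+=Y^{++}$, collapsing $Y$ gives $[3]$ and collapsing the two other points gives $X$. Apply Lemma~\ref{lem:glue}.

(b) Each term is an image of the next. For $n\ge4$, the $n$ points of the cluster, or the $n$ leaves, include two disjoint pairs. Collapsing either pair gives the preceding term, so Lemma~\ref{lem:glue} applies.
\end{proof}

We first determine the posets in $\K$.

\begin{proposition}\label{prop:all}
If $[3]$ and $F_2$ are in $\K$, then every finite poset is in $\K$.
\end{proposition}

\begin{proof}
\emph{Step 1: if $F_k\in\K$ and $X_1,\dots,X_k\in\K$ are rooted posets, then $R=(X_1\sqcup\dots\sqcup X_k)^+$ is in $\K$.}
We use induction on the number of $X_i$ that are not singletons. If there are at least two, collapsing either of two such upsets lowers the number, and Lemma~\ref{lem:glue} applies.

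So let $R=(X\sqcup(k-1)[1])^+$. By Lemma~\ref{lem:grow}(a), $X^+\in\K$. Take a coamalgam $A\in\K$ of the maps $X^+\to[2]\leftarrow F_k$ that collapse everything except the root. Let $a\in A$ be maximal among the points over the root of $[2]$, and let $C$ be its cluster. Then $a^*\setminus C$ is the disjoint union of $k$ nonempty upsets, one over each leaf of $F_k$. One of these contains a point over the root of $X$, and therefore maps onto $X$. Collapsing $C$ and each of the other $k-1$ upsets, we obtain $R$ as an image of $a^*$.

\emph{Step 2: all forks are in $\K$.}
By Step 1, $(F_2\sqcup[1])^+\in\K$. In $R=(F_2\sqcup2[1])^+$, let $p,q$ be the leaves of $F_2$ and let $p',q'$ be the other two maximal points. Collapsing $\{p,p'\}$ or $\{q,q'\}$ gives $(F_2\sqcup[1])^+$, so $R\in\K$ by Lemma~\ref{lem:glue}. Collapsing the upset $F_2$ of $R$ gives $F_3$. Now apply Lemma~\ref{lem:grow}(b).

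\emph{Step 3.}
A poset with root $r$ and at least two points is an image of $(\bigsqcup_{x>r}x^*)^+$. By Steps 1 and 2 and induction on size, every rooted poset is in $\K$.
\end{proof}

The next lemma transfers this result to frames with a top point.

\begin{lemma}\label{lem:top}
If $[1]\in\K$, then $\K^-=\{X\mid X^-\in\K\}$ is amalgamable.
\end{lemma}

\begin{proof}
The operation $X\mapsto X^-$ preserves upsets and images, $\emptyset^-=[1]$, and $(X\sqcup Y)^-$ is an image of $X^-\sqcup Y^-$. So $\K^-$ is closed. Given surjections $W\to V\leftarrow U$ in $\K^-$, extend them to $W^-\to V^-\leftarrow U^-$ by sending top to top, and take a coamalgam $A\in\K$. The points over the top form an upset $T$, and every point of $A$ sees some point of $T$. Thus $(A\setminus T)^-\cong A/T\in\K$, and $A\setminus T$ is a coamalgam of the given maps.
\end{proof}

Call a poset \emph{locally linear} if each $w^*$ is a chain. The finite frames of \textsf{Grz.3} are the finite locally linear posets, and this logic has the finite model property \cite{CZ}.

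\begin{proposition}\label{prop:posets}
The posets in $\K$ are exactly the finite posets satisfying one of the following conditions:
\begin{enumerate}
\item[(I)] $\dep\le l$ and $\wt\le k$, for fixed $l\in\{0,1,2\}$ and $k\in\{1,2,\omega\}$;
\item[(II)] $\ext\le s$, for fixed $s\in\{1,\omega\}$;
\item[(III)] local linearity.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $[3]\notin\K$. By Lemma~\ref{lem:basic}(a), the rooted posets in $\K$ are among $[1],F_1,F_2,F_3,\dots$, each of which is an image of the next. Lemma~\ref{lem:grow}(b) gives (I).

Suppose $[3]\in\K$. Then $\K$ contains all finite chains, and so does $\K^-$. If $F_2\in\K$, Proposition~\ref{prop:all} gives (II) with $s=\omega$. Otherwise $\ext\le1$ throughout $\K$, by Lemma~\ref{lem:basic}(b). If the rooted posets in $\K$ are all chains, we have (III).

In the remaining case, take a rooted poset in $\K$ that is not a chain, and remove its greatest element repeatedly until there is none. At least one point is removed, and what is left is a rooted poset $Y$ with $\ext(Y)\ge2$. Collapsing the removed points shows that $Y\in\K^-$, so $F_2\in\K^-$. By Lemma~\ref{lem:top} and Proposition~\ref{prop:all}, $\K^-$ contains all finite posets. Hence $\K$ contains every rooted poset with a greatest element, which is (II) with $s=1$.
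\end{proof}

We now turn to clusters.

\begin{lemma}\label{lem:subst}
Let $\{p\}$ be a cluster of $W\in\K$, and let $W'$ result from replacing it by $C_n$. If $\{p\}$ is external and $C_n\in\K$, or if $\{p\}$ is internal and $C_n^-\in\K$, then $W'\in\K$.
\end{lemma}

\begin{proof}
In the external case, consider $W\to[1]\leftarrow C_n$. In the internal case, consider $W\to[2]\leftarrow C_n^-$, where the points sent to the root are those that see $p$ on the left and those of $C_n$ on the right. In both cases $p$ is the only point of $p^*$ over the root.

Take a coamalgam $(A,h,h')$ in $\K$. Define $\varphi\colon A\to W'$ by $\varphi(a)=h'(a)\in C_n$ if $h(a)=p$, and $\varphi(a)=h(a)$ otherwise. Suppose $h(a)=p$. Each $c\in C_n$ is $h'(a')$ for some $a'\ge a$. Then $h(a')$ is a point of $p^*$ over the root, so $h(a')=p$ and $\varphi(a')=c$. Writing $\pi\colon W'\to W$ for the collapse of $C_n$, it follows that $\varphi(G)=\pi^{-1}(h(G))$ for every upset $G$ of $A$. The cases $G=a^*$ and $G=A$ show that $\varphi$ is a surjective p-morphism.
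\end{proof}

\begin{lemma}\label{lem:diamond}
If $[3]$ and $C_2$ are in $\K$, then so is the diamond $F_2^-$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:subst}, $C_2^{++}\in\K$. Let $R$ be the diamond with middle points $a,b$ and with its top replaced by a cluster $\{p,q\}$. Collapsing $\{a,p\}$ or $\{b,q\}$ gives $C_2^{++}$. So $R\in\K$ by Lemma~\ref{lem:glue}, and $F_2^-=\Pos R$.
\end{proof}

\begin{proposition}\label{prop:nec}
Either $\K$ is the class of finite locally linear posets, or it is the class of finite frames satisfying \textup{(I)} or \textup{(II)} of Proposition~\ref{prop:posets} together with $\delta^e\le m$ and $\delta^i\le n$, for some $m,n\in\{1,2,\omega\}$.
\end{proposition}

\begin{proof}
Let $m$ be the supremum of $1$ and the $j$ with $C_j\in\K$, and define $n$ in the same way from the frames $C_j^-$. By Lemma~\ref{lem:grow}(b), $m,n\in\{1,2,\omega\}$. For a finite frame $W$,
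\[
W\in\K\iff \Pos W\in\K,\quad \delta^e(W)\le m,\quad \delta^i(W)\le n.
\]
From left to right this is Lemma~\ref{lem:basic}. For the converse, rebuild $W$ from $\Pos W$ one cluster at a time by Lemma~\ref{lem:subst}. Since $W$ and $\Pos W$ have the same $\dep$, $\wt$ and $\ext$, this settles cases (I) and (II). In case (III), neither $\K$ nor $\K^-$ contains the diamond, while both contain $[3]$. Lemma~\ref{lem:diamond}, applied to each of them, gives $m=n=1$.
\end{proof}

\subsection{Completeness of the classification}

The bounds $1,2,\omega$ enter through the following observation.
\begin{quote}
$(*)$ Let $c\in\{1,2,\omega\}$, and let $x,y$ be finite sets with at most $c$ elements each. A subset of $x\times y$ that projects onto both factors contains a subset with at most $c$ elements that still does.
\end{quote}
Only $c=2$ needs a word: any three cells of a $2\times2$ square include a diagonal.

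\begin{proposition}\label{prop:suff}
If $\Ffin$ is one of the classes in Proposition~\ref{prop:nec}, then condition \textup{(d)} of Proposition~\ref{prop:local} holds.
\end{proposition}

\begin{proof}
Let $f\colon W\to V$ and $g\colon U\to V$ be surjections between rooted frames of the class.

In the locally linear case these frames are chains. For each $v\in V$, take a finite chain with monotone surjections onto $f^{-1}(v)$ and $g^{-1}(v)$. Stack these chains in the order of $V$. The result is a coamalgam, since monotone surjections between finite chains are p-morphisms.

In the other cases, call a cluster $x$ of $W$ \emph{saturated} if no point strictly above $x$ lies over the same cluster of $V$ as $x$, and similarly in $U$. Three facts follow at once from the definition of p-morphism. We state them for $f$; they also hold for $g$.
\begin{enumerate}
\item[(1)] A saturated cluster is mapped onto a cluster.
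\item[(2)] If $f(w)\le v$, then $w^*$ contains a saturated cluster over the cluster of $v$.
\item[(3)] A cluster over an external cluster is saturated if and only if it is external.
\end{enumerate}
For clusters $x\subseteq W$ and $y\subseteq U$ over the same cluster of $V$, choose a \emph{minimal} set
\[
B(x,y)\subseteq\{(w,u)\in x\times y\mid f(w)=g(u)\}
\]
that projects onto $x$ if $y$ is saturated, and onto $y$ if $x$ is saturated. Such a set exists by (1). It is empty if neither cluster is saturated. It has $|y|$ elements if only $x$ is saturated, and $|x|$ elements if only $y$ is. Together with $(*)$, this shows that $|B(x,y)|\le c$ whenever $|x|,|y|\le c$ and $c\in\{1,2,\omega\}$. Let $B$ be the union of the sets $B(x,y)$, with the product order. Its clusters are the nonempty $B(x,y)$.

\emph{$B$ is a coamalgam.} The projections are monotone and commute with $f$ and $g$. Let $w'\in W$ have cluster $x'$, and let $u\in U$ satisfy $g(u)\le f(w')$. By (2), $u^*$ contains a saturated cluster $y'$ over the cluster of $f(w')$. As $B(x',y')$ projects onto $x'$, there is $(w',u')\in B$ with $u\le u'$. Applying this to $(w,u)\in B$ with $w\le w'$ shows that the first projection is a p-morphism. Applying it to any $u\in g^{-1}(f(w'))$ shows that it is surjective. The second projection is symmetric.

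\emph{Cluster sizes.} A cluster $B(x,y)$ is external exactly when $x$ and $y$ are both external, and then it has at most $m$ points. If both are internal, it has at most $n$ points. If, say, $x$ is external and $y$ is internal, then by (3) only $x$ is saturated, so $|B(x,y)|=|y|\le n$.

The description of the external clusters also gives $\ext(B)\le\ext(W)\ext(U)$. So $B$ belongs to the class in case (II), and in case (I) with $l\le1$. There remains (I) with $l=2$.

\emph{Depth.} Suppose that a cluster $B(x,y)$ lies strictly below an internal cluster $B(x',y')$, with, say, $x'$ internal. As $W$ and $U$ have depth at most $2$, we get $x=x'$, so $y$ is strictly below $y'$ and $y'$ is external. Then $x$ and $y$ are internal clusters over an external cluster of $V$. By (3), $B(x,y)$ is empty, a contradiction. Hence $\dep(B)\le2$.

\emph{Width.} In depth at most $2$ we have $\wt=\ext$. Choose $b=(w,u)\in B$ with $w$ a root of $W$. The external clusters $B(x,y)$ of $b^*$ define a relation between the external clusters of $w^*$ and those of $u^*$. This relation projects onto both sides, and each side has at most $k$ members. By $(*)$, we can delete external clusters from $b^*$ until at most $k$ remain, while keeping this property. Call the resulting frame $A$; it belongs to the class. Every external $B(x,y)$ projects onto $x$ and onto $y$, so $A$ still projects onto $w^*=W$ and onto $u^*$. Each point of $A$ either is a root of $A$ or lies in an untouched external cluster. Therefore the projections from $A$ are p-morphisms.
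\end{proof}

\begin{theorem}[De Berardinis \cite{dB}]\label{thm:regular}
For a normal extension $L$ of \textup{\textsf{S4}} with the finite model property, the following are equivalent:
\begin{enumerate}
\item the infinitary calculus of \cite{dBG25} for $L$ has Craig interpolation for global consequence;
\item $\Flf$ is regular;
\item $\Apro$ has the \textup{(AP)};
\item $\Afin$ has the \textup{(AP)};
\item $L=\textup{\textsf{Grz.3}}$, or $\Flf$ consists of all frames satisfying one of
\begin{enumerate}
\item[(I)] $\dep\le l$, $\wt\le k$, $\delta^e\le m$, $\delta^i\le n$, for fixed $l\in\{0,1,2\}$ and $k,m,n\in\{1,2,\omega\}$;
\item[(II)] $\ext\le s$, $\delta^e\le m$, $\delta^i\le n$, for fixed $s\in\{1,\omega\}$ and $m,n\in\{1,2,\omega\}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of 1 and 3, for every normal modal logic with the finite model property, is the bridge theorem of \cite{dBG25}. Conditions 2, 3 and 4 are equivalent by Proposition~\ref{prop:local}. Validity and all the bounds are checked on rooted upsets, so 5 holds exactly when $\Ffin$ is one of the classes in Proposition~\ref{prop:nec}. That proposition gives $4\Rightarrow5$, and Proposition~\ref{prop:suff} gives $5\Rightarrow4$.
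\end{proof}

\section{Coexactness}\label{sec:exact}

An \emph{equivalence relation} on an object $W$ is a subobject $E$ of the product of $W$ with itself such that, for each $Z$, the pairs $f,g\colon Z\to W$ factoring through $E$ form an equivalence relation on the set of morphisms $Z\to W$. It is \emph{effective} if there is a morphism $q$ such that these are exactly the pairs with $qf=qg$. A regular category is \emph{Barr exact} if its equivalence relations are all effective.

Let $W\in\Flf$, let $G$ be an upset of $W$, and let $t\colon G\to G$ be a p-morphism. For $f,g\colon Z\to W$, write $f\approx g$ if
\[
f=g,\quad\text{or}\quad f\text{ and }g\text{ take values in }G\text{ and }t^if=t^jg\text{ for some }i,j\ge0.
\]
This is an equivalence relation on morphisms. It is preserved by precomposition with any p-morphism, and reflected by precomposition with a surjective one. For constant $t$ it is the analogue of a Rees congruence on a semigroup. The next lemma says that, in an exact category, it can be tested point by point.

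\begin{lemma}\label{lem:pointwise}
Suppose $\Flf$ is Barr exact. Let $f,g\colon R\to W$ be morphisms with $R$ rooted. Assume that, whenever $f(r)\ne g(r)$, one of these two points lies in $G$ and is sent to the other by $t$. Then $f\approx g$.
\end{lemma}

\begin{proof}
Let $p_0,p_1\colon P\to W$ be a product of $W$ with itself in $\Flf$, and consider the upset
\[
E=\{x\in P\mid p_0|_{x^*}\approx p_1|_{x^*}\}.
\]
The morphism $Z\to P$ induced by a pair $f_0,f_1\colon Z\to W$ maps each $z^*$ onto the upset generated by the image of $z$. So the pair factors through $E$ if and only if $f_0|_{z^*}\approx f_1|_{z^*}$ for all $z\in Z$. Thus $E$ is an equivalence relation; let $q$ witness that it is effective.

The pair formed by the inclusion $G\to W$ and by $t$ factors through $E$, so $q(t(w))=q(w)$ for all $w\in G$. The assumption now gives $qf=qg$. Hence $f,g$ factors through $E$, and at a root of $R$ this says that $f\approx g$.
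\end{proof}

\begin{proposition}\label{prop:forbid}
If $\Flf$ is Barr exact, it contains none of $F_2$, $C_2^+$, $C_3$, $C_3^-$, $[4]$.
\end{proposition}

\begin{proof}
For each of these frames $R$, we give data satisfying the assumption of Lemma~\ref{lem:pointwise} with $f\not\approx g$. In each case $W$ is an image of $R$.
\begin{itemize}
\item $R=W$ is $F_2$ or $C_2^+$. Let $G$ consist of the two points above the root, and let $t$ swap them. Let $f$ be the identity, and let $g$ extend $t$ by fixing the root. Then $f\ne g$, and $f$ takes a value outside $G$.
\item $R=W$ is $C_3$ or $C_3^-$. Let $G=W$, and let $t$ permute the three-point cluster cyclically. Let $f$ be the identity, and let $g$ transpose two points of that cluster. Then $f\not\approx g$, since $g$ is not a power of $t$.
\item $R=[4]$ and $W=[3]$. Let $G=\{1,2\}$, and let $t$ be constant with value $1$. Let $f$ and $g$ send $1,2,3,4$ to $1,1,2,3$ and to $1,2,2,3$. Then $f\ne g$ and $f(4)\notin G$.\qedhere
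\end{itemize}
\end{proof}

\begin{proposition}\label{prop:five}
If $\Flf$ is Barr exact, its rooted frames form, up to isomorphism, one of the sets
\[
\emptyset,\qquad\{[1]\},\qquad\{[1],C_2\},\qquad\{[1],[2]\},\qquad\{[1],[2],C_2^-\}.
\]
\end{proposition}

\begin{proof}
The class $\K=\Ffin$ is amalgamable by Proposition~\ref{prop:local}, and omits the frames of Proposition~\ref{prop:forbid}. Since $[4]\notin\K$, Lemma~\ref{lem:grow}(a) gives $[3]\notin\K$. By Lemma~\ref{lem:basic}, all frames in $\K$ satisfy $\dep\le2$, $\ext\le1$ and $\delta^e,\delta^i\le2$. Since $C_2^+\notin\K$, Lemma~\ref{lem:subst} shows that $[2]$ and $C_2$ are not both in $\K$. So the rooted frames of $\K$ all occur in the list $[1],C_2$, or all occur in the list $[1],[2],C_2^-$. In both lists each frame is an image of the next.
\end{proof}

\section{Monoid actions}\label{sec:actions}

The multiplicative monoid $\{-1,0,1\}$ has four submonoids $M$. We match
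\[
\{1\},\qquad\{-1,1\},\qquad\{0,1\},\qquad\{-1,0,1\}
\]
with the four nonempty sets of Proposition~\ref{prop:five}, in the order given there.

\begin{proposition}\label{prop:Msets}
The category of $M$-sets is isomorphic to the category of frames whose rooted upsets lie in the set matched with $M$.
\end{proposition}

\begin{proof}
Clauses mentioning $0$ or $-1$ apply only when that element is in $M$. Order an $M$-set by $w^*=Mw$. The point $0w$ is fixed by $M$, and the cluster of $w$ is $\{w,-w\}$ if $-1\in M$ and $\{w\}$ otherwise. So the frame is of the required kind. Conversely, in such a frame, let $0w$ be the external point of $w^*$. Let $-w$ be the other point in the cluster of $w$, or $w$ itself if there is none. This defines an action with $w^*=Mw$, and the two constructions are mutually inverse.

An equivariant map satisfies $f(Mw)=Mf(w)$, so it is a p-morphism. Conversely, let $f$ be a p-morphism. It preserves the order and external clusters, so $f(0w)=0f(w)$. The point $f(-w)$ lies in the cluster of $f(w)$, so it equals $-f(w)$ if that cluster is a singleton. Otherwise $-f(w)$ is a point of $f(w)^*=f(Mw)$ different from $f(w)$ and from $f(0w)$, so again it equals $f(-w)$.
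\end{proof}

\begin{theorem}[De Berardinis \cite{dB}]\label{thm:exact}
For a normal extension $L$ of \textup{\textsf{S4}} with the finite model property, the following are equivalent:
\begin{enumerate}
\item $\Flf$ is Barr exact;
\item $\Flf$ is a Grothendieck topos;
\item $L$ is inconsistent, or $\Flf$ consists of all frames satisfying one of
\begin{enumerate}
\item[(i)] $\dep\le2$, $\wt\le1$, $\delta^e\le1$, $\delta^i\le1$;
\item[(ii)] $\dep\le2$, $\wt\le1$, $\delta^e\le1$, $\delta^i\le2$;
\item[(iii)] $\dep\le1$, $\delta^e\le1$;
\item[(iv)] $\dep\le1$, $\delta^e\le2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The five cases of 3 are those in which the rooted frames form one of the five sets of Proposition~\ref{prop:five}. This gives $1\Rightarrow3$. Under 3, $\Flf$ is a category of presheaves: on the empty category if $L$ is inconsistent, and on a monoid otherwise, by Proposition~\ref{prop:Msets}. This gives $3\Rightarrow2$. Finally, every topos is Barr exact \cite{J}.
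\end{proof}

Every closed class has the form $\Ffin$ for some $L$ \cite[Theorem~3.21]{BdRV}. So all five cases occur, and exactly five logics satisfy these conditions.

\section{Conclusions}

The proof shows where the bounds $1,2,\omega$ come from. Gluing enlarges a cluster or a fork as soon as the larger one has room for two disjoint pairs, so a bound of $3$ or more cannot be finite. Observation $(*)$ is what lets the bound $2$ survive amalgamation. The classification of exactness needs only Sections~\ref{sec:pre}, \ref{sec:exact} and~\ref{sec:actions}, Subsection~\ref{sec:AP}, and Lemmas~\ref{lem:glue}, \ref{lem:grow}(a) and~\ref{lem:subst}. We have not treated amalgamation in the whole variety of $L$-algebras, for which see \cite{M79,M80,SV}, nor the classification above \textsf{K4}, which \cite{dB} leaves open.

\end{document}
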